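# Mind the Width: Imbens–Manski Inference with Any Number of Weak Instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference on the coefficient of one endogenous regressor when the coefficients of the others are only known to be bounded. We extend the Imbens–Manski critical value to any number of instruments. It can be evaluated at an estimated width without losing coverage, whatever the strength of the instruments and the form of heteroskedasticity. The resulting confidence set needs no tuning parameter and lies inside the projected Anderson–Rubin set in every sample. Its critical value cannot be lowered at any width. The proof rests on a sharp inequality for the Gaussian measure of neighborhoods of connected sets.

## 1 Introduction

Researchers often have credible instruments for one endogenous regressor but not for another. Lleras-Muney, Miller, Sheng and Sovero (2022, hereafter LMSS) face this problem when they regress earnings on friendships and schooling. They restrict the return to schooling to an interval and run an IV regression at each endpoint. They then sort the two estimates and report the confidence interval of Imbens and Manski (2004). The appeal of this interval is that its critical value falls as the bounds widen.

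The procedure has three limitations. First, like any Wald interval, it requires strong instruments (Dufour, 1997). Second, its coverage is not uniform even with strong instruments. We show that it can fall to one half when the bounds are close together. Third, with several instruments the bounds can be wider than the identified set. The standard remedy is to project the Anderson and Rubin (1949, hereafter AR) test, but projection gives up the Imbens–Manski reduction in the critical value.

We show that the reduction can be kept in full. We define a critical value $c_k(D)$ for $k$ instruments and width $D$, which is the Imbens–Manski value when $k=1$. Our main result is that the test comparing the square root of the minimized AR statistic with $c_k$, evaluated at an explicit estimate of the width, has correct size. The result holds for any instrument strength, any covariance matrix, and any compact, path-connected restriction on any number of secondary coefficients. It is exact in the Gaussian model and uniform in large samples. It is also sharp: at every width there are designs in which a researcher who knew the width could not use a smaller critical value.

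We contribute to the literature on weak-instrument inference with nuisance coefficients. Projection (Stock and Wright, 2000; Dufour and Taamouti, 2005) is valid in general. Lee (2026) profiles the AR statistic over bounded direct effects of instruments, in the framework of Conley, Hansen and Rossi (2012). Under homoskedasticity, smaller data-dependent critical values are available (Guggenberger, Kleibergen and Mavroeidis, 2019; Hoekstra and Windmeijer, 2026). Under general heteroskedasticity, D. Andrews (2017) uses a two-step Bonferroni-type method, and Guggenberger, Kleibergen and Mavroeidis (2024) add a model selection step. Both require tuning choices. The closest approach to ours is that of I. Andrews and Mikusheva (2016a), who improve on projection by bounding the curvature of the null hypothesis. Their method reduces to projection in linear IV models. We use connectedness in place of curvature, together with the conditioning argument of Moreira (2003) and I. Andrews and Mikusheva (2016b).

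We also contribute to the literature on inference under partial identification that follows Imbens and Manski (2004) and Stoye (2009). With one instrument and one bounded coefficient, our problem reduces to testing whether two means have opposite signs (Russek-Cohen and Simon, 1993; Miller, Molinari and Stoye, 2024; Kim, 2026). It is then also related to inference on union bounds (Bei, 2023). No such reduction is available with several instruments. Our tool for that case is Lemma 2.1, which to our knowledge is new.

## 2 Conceptual Framework: Why Do Wider Bounds Lower the Critical Value?

**Model.** After partialling out covariates, let

$$Y_i=b_0F_i+r_0'E_i+\epsilon_i,\qquad \mathbb E[Z_i\epsilon_i]=0,\qquad r_0\in R\subset\mathbb R^p,$$

where $Z_i$ contains $k\ge1$ instruments and $b_0$ is the coefficient of interest. In LMSS, $F_i$ is friendships, $E_i$ is schooling, and $R=[l,u]=[0.05,0.15]$.

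Write $\pi_Y=\mathbb E[Z_iY_i]$, $\pi_F=\mathbb E[Z_iF_i]$ and $\pi_E=\mathbb E[Z_iE_i']$, and stack them in a vector $\pi$ with estimator $\hat\pi$. The identified set is

$$\mathcal B=\{b:\ \pi_Y-b\pi_F-\pi_Er=0\text{ for some }r\in R\}.$$

To test a value $b$, let

$$g(r)=\hat\pi_Y-b\hat\pi_F-\hat\pi_Er,\qquad \Sigma(t,r)=\operatorname{Cov}(g(t),g(r)),\qquad T(r)=\Sigma(r,r)^{-1/2}g(r).$$

Then $\|T(r)\|^2$ is the AR statistic at $(b,r)$. Our test statistic is $m=\min_{r\in R}\|T(r)\|$.

**Notation.** We fix $\alpha\in(0,1/2)$. Vector norms are Euclidean and matrix norms are operator norms. We write $\gamma$ for the standard Gaussian measure on $\mathbb R^k$, $e_1$ for the first unit vector, and $N_c(S)=\{z:\operatorname{dist}(z,S)\le c\}$.

**A benchmark.** Suppose that $R=[l,u]$, that $g$ is Gaussian, and that $\pi_E$ is estimated without error. As $r$ varies, $T(r)$ traces a segment of known length

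$$D=(u-l)\|\Sigma(l,l)^{-1/2}\pi_E\|.$$

We call $D$ the width. With one strong instrument, it is the length of the identified set in standard errors. If $b=b_0$ and $r_0$ is an endpoint of $R$, then $\Pr(m\le c)$ equals

$$\tau_k(c,D)=\gamma\big(N_c([0,D]e_1)\big)=\int_{-\infty}^{\infty}\phi(x)\,H_{k-1}\big(c^2-\operatorname{dist}(x,[0,D])^2\big)\,dx .$$

Here $\phi$ is the standard normal density, $H_j$ is the $\chi^2_j$ distribution function, and $H_0(x)=1\{x\ge0\}$. As $D\to\infty$, this probability increases to $\tau_k(c,\infty)=\frac12H_k(c^2)+\frac12H_{k-1}(c^2)$.

For $D\in[0,\infty]$, define $c_k(D)$ as the unique positive solution of

$$\tau_k(c_k(D),D)=1-\alpha. \tag{1}$$

For $k=1$, equation (1) is the Imbens–Manski equation $\Phi(c+D)-\Phi(-c)=1-\alpha$.

**Beyond the benchmark.** When $\pi_E$ is estimated, the segment becomes a curve. With several bounded coefficients it becomes a higher-dimensional set. The segment remains the least favorable shape.

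**Lemma 2.1.** *Let $S\subset\mathbb R^k$ be connected and contain the origin. For every $c>0$,*

$$\gamma(N_c(S))\ \ge\ \tau_k(c,\operatorname{diam}S).$$

*Equality holds for a segment with one endpoint at the origin.*

*Proof.* See Appendix A.1. For $k=1$, this is the observation of Imbens and Manski that coverage is lowest at an endpoint. For $k\ge2$, the difficulty is that the two points that realize the diameter need not be collinear with the origin. ∎

## 3 Inference Strategy

**Estimating the width.** Let $M=\max_{r\in R}\|T(r)\|$. For $t,r\in R$, let

$$C(t,r)=\Sigma(t,t)^{-1/2}\Sigma(t,r)\Sigma(r,r)^{-1/2},$$

$$V(t,r)=\|T(t)-C(t,r)T(r)\|,\qquad s(t,r)=\|I_k-C(t,r)C(t,r)'\|^{1/2}.$$

Thus $V$ is the length of the residual from projecting $T(t)$ on $T(r)$, and $s$ is the largest standard deviation of that residual in any direction. The estimated width is

$$\hat D=\max\left\{M-m,\ \max_{t,r\in R}\frac{V(t,r)-s(t,r)\,m}{1+s(t,r)}\right\}. \tag{2}$$

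The first term uses only the range of the AR statistic. The second makes the estimate exact in the benchmark, where $C=I_k$ and $s=0$, so that $\hat D=D$.

**The confidence set.** We compute $m$ and $\hat D$ at each $b$ and report

$$CS=\{b:\ m\le c_k(\hat D)\}. \tag{3}$$

No simulation is needed. The maxima in $M$ and in (2) may be restricted to a subset of $R$, such as the two endpoints. Doing so can only lower $\hat D$, so it preserves coverage.

**Advantage over projection.** Projection uses the critical value $c_k(0)$. Because $c_k$ is strictly decreasing, $CS$ is always contained in the projected AR set. Its critical value is strictly smaller unless $\hat D=0$, which requires the AR statistic to be constant on $R$. The table gives the range of the squared critical value at $\alpha=0.05$. The second row consists of the mixture quantiles tabulated by Kodde and Palm (1986).

| | $k=1$ | $k=2$ | $k=3$ | $k=5$ |
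|---|---|---|---|---|
| $c_k(0)^2$ | 3.841 | 5.991 | 7.815 | 11.070 |
| $c_k(\infty)^2$ | 2.706 | 5.138 | 7.045 | 10.371 |

## 4 Results: Coverage and Sharpness

### 4.1 The Gaussian model

**Assumption 1.** The set $R$ is compact and path-connected. The process $g:R\to\mathbb R^k$ is Gaussian with continuous paths. Its covariance function $\Sigma(t,r)$ is known and continuous, and each $\Sigma(r,r)$ is positive definite.

The assumption places no restriction on instrument strength. It also does not require $g$ to be linear in $r$, so it covers the Gaussian limit of weakly identified nonlinear GMM models.

**Proposition 4.1 (main result).**

*(i) Under Assumption 1, if $\mathbb E[g(r_0)]=0$ for some $r_0\in R$, then*

$$\Pr\big(m>c_k(\hat D)\big)\le\alpha .$$

*(ii) Consider the linear model with $R=[l,u]$, $l<u$, and Gaussian $\hat\pi$ with an arbitrary known positive definite covariance matrix. The supremum of the rejection probability over null means and covariance matrices equals $\alpha$. If $\tilde c:[0,\infty)\to[0,\infty)$ is continuous and the test that rejects when $m>\tilde c(\hat D)$ has level $\alpha$ in this model, then $\tilde c(D)\ge c_k(D)$ for every $D$.*

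*Proof.* See Appendix A.2. We condition on the part of the data that is independent of $T(r_0)$. The values of $T(r_0)$ at which the model would fit exactly then contain a connected set through the origin. Lemma 2.1 shows that $T(r_0)$ is close to this set with probability at least $1-\alpha$. The estimate $\hat D$ may exceed the diameter of the set, but only when $m$ falls short of the distance to the set by at least as much. The second error compensates for the first. ∎

### 4.2 Estimated covariances and non-normal errors

In practice we compute (3) from an estimate $\hat\Omega_n$ of the covariance matrix of $\hat\pi$. We hold $k$ and $p$ fixed and let the distribution of the data depend on $n$.

**Assumption 2.** For some positive definite matrices $\Omega_n$,

$$\Omega_n^{-1/2}(\hat\pi-\pi_n)\to_dN(0,I),\qquad \Omega_n^{-1/2}\hat\Omega_n\Omega_n^{-1/2}\to_pI .$$

This assumption allows heteroskedasticity and clustering, and it does not restrict $\pi_n$.

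**Proposition 4.2.** *Under Assumption 2, for any compact path-connected sets $R_n$ and any $b_n$ in the corresponding identified sets,*

$$\liminf_{n\to\infty}\Pr(b_n\in CS)\ge1-\alpha.$$

*Coverage is therefore uniform over any class of distributions in which every sequence satisfies Assumption 2.*

*Proof.* See Appendix A.3. ∎

Both validity results extend to an unrestricted $r_0$. We index the moments by unit vectors $(v_0,v_1)\in\mathbb R\times\mathbb R^p$ and set $g(v)=v_0(\hat\pi_Y-b\hat\pi_F)-\hat\pi_Ev_1$. The proofs apply unchanged.

### 4.3 Several bounded coefficients

When $p\ge2$, the shape of $R$ can allow a further reduction. For a compact set $K\subset\mathbb R^k$, let $c(K)$ be the smallest $c\ge0$ such that $\gamma(N_c(K-x))\ge1-\alpha$ for every $x\in K$. Let $\hat K=\{T(r):r\in R\}$ and $\eta=\max_{t,r}\|C(t,r)-I_k\|$. Define

$$c^\sharp=c(\hat K)+\frac{2\eta M}{1-\eta}\quad\text{if }\eta<1,\qquad c^\sharp=\infty\quad\text{otherwise.}$$

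**Proposition 4.3.** *Under the conditions of Proposition 4.1(i),*

$$\Pr\big(m>\min\{c_k(\hat D),c^\sharp\}\big)\le\alpha.$$

*In the linear model with $\pi_E$ estimated without error, this critical value is the smallest constant for $m$ that is valid for every $r_0\in R$.*

*Proof.* See Appendix A.4. Taking the minimum requires no Bonferroni correction, because both tests accept on a common event of probability at least $1-\alpha$. ∎

## 5 Discussion: How Does the Set Compare with the Original Interval?

Let $R=[l,u]$ with $l<u$. For a weighting matrix $\hat W$, LMSS compute

$$\hat b(r)=\frac{\hat\pi_F'\hat W(\hat\pi_Y-r\hat\pi_E)}{\hat\pi_F'\hat W\hat\pi_F}$$

at $r=l$ and $r=u$. Let $\hat b_L\le\hat b_U$ be the sorted estimates, with standard errors $se_L$ and $se_U$. Their interval is $[\hat b_L-c\cdot se_L,\ \hat b_U+c\cdot se_U]$, where $c=c_1\big((\hat b_U-\hat b_L)/\max\{se_L,se_U\}\big)$.

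**Proposition 5.1.** *For every $\delta>0$, there is a sequence of distributions with one strong instrument that satisfies Assumption 2 and along which the LMSS interval has limiting coverage at most $1/2+\delta$.*

*Proof.* See Appendix A.5. Stoye (2009) requires the ordered estimators to be jointly normal in a uniform sense. Sorting orders them, but it destroys normality when the bounds are close. ∎

This result does not overturn the empirical findings of LMSS, who test and reject point identification in their data. The next result covers the regular case that they have in mind.

**Proposition 5.2.** *Fix a distribution that satisfies the model and Assumption 2, with $\Omega_n=\Omega/n$ and $\pi_F\ne0$. Suppose that $\hat W\to_pW$, a positive definite matrix.*

*(i) Suppose that $\pi_E=\kappa\pi_F$ with $\kappa\ne0$, and that the LMSS standard errors are consistent. Compute $CS$ from the single instrument $a_n'Z_i$, where $a_n\to_pW\pi_F$. Then $\inf CS$ and $\sup CS$ differ from the LMSS endpoints by $o_p(n^{-1/2})$.*

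*(ii) Suppose that $\pi_E$ and $\pi_F$ are linearly independent. Compute $CS$ from all $k$ instruments. Then $CS$ lies within $O_p(n^{-1/2})$ of $b_0$, whereas $\hat b_U-\hat b_L\to_p(u-l)|\pi_F'W\pi_E|/(\pi_F'W\pi_F)$.*

*Proof.* See Appendix A.6. ∎

The main specification of LMSS has one instrument, so the choice of $a_n$ is immaterial. By part (i), robustness then costs nothing to first order. With several instruments, Proposition 4.2 applies to $a_n'Z_i$ whenever $a_n\neq0$ is independent of the estimation sample.

**Limitations.** Proposition 4.1(ii) establishes the optimality of the critical value for $m$, not optimality among all tests. Like other AR procedures, the set based on all $k\ge2$ instruments spends degrees of freedom on overidentifying restrictions. It need not be shorter than a Wald interval in case (i). We have proved Proposition 4.3 only in the Gaussian model.

## 6 Conclusion

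The Imbens–Manski reduction in the critical value survives weak instruments, overidentification, arbitrary heteroskedasticity, and a noisy estimate of the width. Researchers who bound a secondary coefficient can therefore keep it without a first-stage pretest. An open question is whether a comparable closed-form correction exists for the conditional likelihood ratio statistic.

## References

Anderson, T. W., and H. Rubin (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. *Annals of Mathematical Statistics* 20.

Andrews, D. W. K. (2017). Identification-robust subvector inference. Cowles Foundation Discussion Paper.

Andrews, I., and A. Mikusheva (2016a). A geometric approach to nonlinear econometric models. *Econometrica* 84.

Andrews, I., and A. Mikusheva (2016b). Conditional inference with a functional nuisance parameter. *Econometrica* 84.

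Bei, X. (2023). Inference on union bounds with applications to DiD, RDD, bunching, and structural counterfactuals. Working paper, Duke University.

Conley, T. G., C. B. Hansen, and P. E. Rossi (2012). Plausibly exogenous. *Review of Economics and Statistics* 94.

Dufour, J.-M. (1997). Some impossibility theorems in econometrics with applications to structural and dynamic models. *Econometrica* 65.

Dufour, J.-M., and M. Taamouti (2005). Projection-based statistical inference in linear structural models with possibly weak instruments. *Econometrica* 73.

Guggenberger, P., F. Kleibergen, and S. Mavroeidis (2019). A more powerful subvector Anderson Rubin test in linear instrumental variables regression. *Quantitative Economics* 10.

Guggenberger, P., F. Kleibergen, and S. Mavroeidis (2024). A powerful subvector Anderson–Rubin test in linear instrumental variables regression with conditional heteroskedasticity. *Econometric Theory* 40.

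Hoekstra, J., and F. Windmeijer (2026). Best feasible conditional critical values for a more powerful subvector Anderson–Rubin test. arXiv:2601.17843.

Imbens, G. W., and C. F. Manski (2004). Confidence intervals for partially identified parameters. *Econometrica* 72.

Kim, D. (2026). Testing sign agreement. arXiv:2608.10294.

Kodde, D. A., and F. C. Palm (1986). Wald criteria for jointly testing equality and inequality restrictions. *Econometrica* 54.

Lee, J. H. (2026). Profiled Anderson–Rubin test: Robust inference allowing for direct effects of instruments. arXiv:2609.18150.

Lleras-Muney, A., M. Miller, S. Sheng, and V. Sovero (2022). Party on: The labor market returns to social networks in adolescence. arXiv:2210.09426.

Miller, D. L., F. Molinari, and J. Stoye (2024). Testing sign congruence between two parameters. arXiv:2405.11759.

Moreira, M. J. (2003). A conditional likelihood ratio test for structural models. *Econometrica* 71.

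Russek-Cohen, E., and R. M. Simon (1993). Qualitative interactions in multifactor studies. *Biometrics* 49.

Stock, J. H., and J. H. Wright (2000). GMM with weak identification. *Econometrica* 68.

Stoye, J. (2009). More on confidence intervals for partially identified parameters. *Econometrica* 77.

## Appendix A: Proofs

### A.1 Lemma 2.1

The claim is trivial if $S=\{0\}$. Otherwise fix two points of $S$ at distance $D>0$. Since $\tau_k(c,\cdot)$ is increasing and continuous on $[0,\infty]$, it suffices to prove that $\gamma(N_c(S))\ge\tau_k(c,D)$.

Let $\sigma$ be surface measure on the unit sphere, or counting measure if $k=1$. Let $B$ be the closed ball of radius $c$ about the origin. Put

$$\psi(h)=\frac{1-e^{-ch}}{c},\qquad \beta=(2\pi)^{-k/2}c^{k-1}e^{-c^2/2}.$$

**Step 1: a measure of size.** For a finite set $A$ containing the origin, define

$$h_A(v)=\max_{x\in A}x'v\ge0,\qquad G(A)=\int\psi(h_A(v))\,d\sigma(v).$$

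Let $G_0(t)=G(\{0,te_1\})=\int\psi(t(v_1)_+)\,d\sigma(v)$. This function is bounded, continuous and increasing. We claim that

$$G(A)\ge G_0(\operatorname{diam}A). \tag{A.1}$$

Let $w$ be the difference of two points that realize the diameter. Then $h_A(v)+h_A(-v)\ge|w'v|$. The function $\psi$ is increasing and concave with $\psi(0)=0$, so it is subadditive. Hence

$$\psi(h_A(v))+\psi(h_A(-v))\ge\psi(|w'v|)=\psi((w'v)_+)+\psi((-w'v)_+).$$

Integrating and using the orthogonal invariance of $\sigma$ gives (A.1).

**Step 2: the segment.** Consider the map $(t,v)\mapsto te_1+cv$, where $0<t\le D$, $\|v\|=1$ and $v_1>0$. It is one-to-one, and its image is $N_c([0,D]e_1)\setminus B$ up to a null set. Its Jacobian is $c^{k-1}v_1$, and $\|te_1+cv\|^2=t^2+2ctv_1+c^2$. Since $G_0'(t)=\int_{v_1>0}v_1e^{-ctv_1}d\sigma(v)$, we obtain

$$\tau_k(c,D)-\gamma(B)=\beta\int_0^De^{-t^2/2}G_0'(t)\,dt=\beta\int_0^\infty G_0(\min\{\rho,D\})\,\rho e^{-\rho^2/2}\,d\rho. \tag{A.2}$$

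The last equality uses $e^{-t^2/2}=\int_t^\infty\rho e^{-\rho^2/2}d\rho$ and Fubini's theorem.

**Step 3: disjoint pieces of $N_c(S)$.** Fix $\delta\in(0,c)$. Because $S$ is connected, it contains a finite sequence $x_0=0,x_1,\dots,x_J$ that visits both chosen points and satisfies $\|x_j-x_{j-1}\|\le\delta$. Let

$$A_j=\{x_0,\dots,x_j\},\qquad h_j=h_{A_j},\qquad a_j=h_j-h_{j-1},\qquad \rho_j=\max_{i\le j}\|x_i\|.$$

Then $0\le a_j\le\delta$, and $h_j(v)=x_j'v$ whenever $a_j(v)>0$. Define

$$P_j=\{x_j+tv:\ \|v\|=1,\ c-a_j(v)<t\le c\}.$$

If $z=x_j+tv\in P_j$ and $i<j$, then $(z-x_i)'v\ge h_j(v)+t-h_{j-1}(v)>c$. So every point of $P_j$ is within $c$ of $x_j$ and farther than $c$ from each earlier point. It follows that $B,P_1,\dots,P_J$ are disjoint subsets of $N_c(S)$.

On $P_j$ we have $\|z\|^2\le\rho_j^2+2ch_j(v)+c^2$ and $t>c-\delta$. Polar coordinates about $x_j$ give

$$\gamma(P_j)\ge\beta(1-\delta/c)^{k-1}e^{-\rho_j^2/2}\int a_je^{-ch_j}\,d\sigma .$$

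By concavity, $\psi(h_j)-\psi(h_{j-1})\le a_je^{-ch_{j-1}}\le e^{c\delta}a_je^{-ch_j}$. With $\beta_\delta=\beta(1-\delta/c)^{k-1}e^{-c\delta}$, we conclude that

$$\gamma(P_j)\ge\beta_\delta\,e^{-\rho_j^2/2}\,[G(A_j)-G(A_{j-1})].$$

**Step 4: summation.** Let $j(\rho)=\max\{j:\rho_j\le\rho\}$. The sequence $\rho_j$ is nondecreasing and $G(A_0)=0$. Writing $e^{-\rho_j^2/2}$ as an integral, as in Step 2, and summing over $j$ gives

$$\gamma(N_c(S))-\gamma(B)\ge\beta_\delta\int_0^\infty G(A_{j(\rho)})\,\rho e^{-\rho^2/2}\,d\rho .$$

If $j(\rho)=J$, then $\operatorname{diam}A_{j(\rho)}\ge D$. Otherwise $\|x_{j(\rho)+1}\|>\rho$, so $\operatorname{diam}A_{j(\rho)}\ge\|x_{j(\rho)}\|>\rho-\delta$. In both cases (A.1) gives

$$G(A_{j(\rho)})\ge G_0(\min\{(\rho-\delta)_+,D\}).$$

As $\delta\to0$, the resulting lower bound converges to the right side of (A.2) by dominated convergence. ∎

### A.2 Proposition 4.1

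**Properties of the critical value.** The function $\tau_k$ is continuous and strictly increasing in both arguments for $c>0$. Hence $c_k$ is continuous and strictly decreasing on $[0,\infty]$. For finite $D,t\ge0$ we have $N_c([0,D+t]e_1)\subset N_{c+t}([0,D]e_1)$. Taking $c=c_k(D+t)$ gives

$$c_k(D+t)\ge c_k(D)-t. \tag{A.3}$$

**Part (i).** Let $\xi=T(r_0)\sim N(0,I_k)$, $C_r=C(r,r_0)$ and $U(r)=T(r)-C_r\xi$. The process $U$ and the vector $\xi$ are jointly Gaussian and uncorrelated, so they are independent. We condition on $U$.

When $\xi=z$, the standardized moments are

$$T_z(r)=U(r)+C_rz.$$

We write $m(z)$, $M(z)$, $V_z$ and $\hat D(z)$ for the corresponding statistics. It suffices to show that $\gamma\{z:m(z)\le c_k(\hat D(z))\}\ge1-\alpha$.

Call $x\in\mathbb R^k$ a *root* if $T_x(r)=0$ for some $r\in R$. The origin is a root because $U(r_0)=0$. Each $C_r$ is a covariance between two vectors with identity variance, so $\|C_r\|\le1$. Thus, for any set $S$ of roots,

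$$m(z)\le\operatorname{dist}(z,S). \tag{A.4}$$

*Case 1: every $C_r$ is invertible.* Let $x(r)=-C_r^{-1}U(r)$ and $S=\{x(r):r\in R\}$. This is a compact connected set of roots that contains the origin. Let $D=\operatorname{diam}S$. By Lemma 2.1, $N_{c_k(D)}(S)$ has Gaussian measure at least $1-\alpha$. We show that the test accepts at each of its points.

Take $z$ with $d=\operatorname{dist}(z,S)\le c_k(D)$. For every $r$ we have $\|z-x(r)\|\le d+D$ and $T_z(r)=C_r(z-x(r))$. Hence

$$M(z)-m(z)\le D+d-m(z).$$

Next fix $t,r\in R$ and write $s=s(t,r)$. The map $z\mapsto T_z(t)-C(t,r)T_z(r)$ is affine, with linear part

$$C_t-C(t,r)C_r=\operatorname{Cov}\big(T(t)-C(t,r)T(r),\ \xi\big).$$

The first argument of this unconditional covariance has variance $I_k-C(t,r)C(t,r)'$. By the Cauchy–Schwarz inequality, the linear part has norm at most $s$. At the point $x(r)$ the map equals $C_t(x(r)-x(t))$, which has norm at most $D$. Therefore $V_z(t,r)\le D+s(d+D)$. Since $m(z)\le d$ by (A.4),

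$$\frac{V_z(t,r)-s\,m(z)}{1+s}\le D+\frac{s}{1+s}\,(d-m(z))\le D+d-m(z).$$

We have bounded both terms of (2), so $\hat D(z)\le D+d-m(z)$. By monotonicity and (A.3),

$$c_k(\hat D(z))\ge c_k(D)-d+m(z)\ge m(z).$$

*Case 2: some $C_r$ is singular.* We construct an unbounded connected set of roots that contains the origin. Recall that $C_{r_0}=I_k$. Follow a path in $R$ from $r_0$ to a singular point, and stop at the first singular point it meets. This gives a path $r(\lambda)$, $\lambda\in[0,1]$, along which $C_{r(\lambda)}$ is singular only at $\lambda=1$. For $\lambda<1$, the points $x_\lambda=-C_{r(\lambda)}^{-1}U(r(\lambda))$ form a continuous curve of roots starting at the origin.

If this curve is unbounded, let $S$ be the curve. Otherwise $x_{\lambda_j}\to x^*$ for some sequence $\lambda_j\uparrow1$, and $T_{x^*}(r(1))=0$ by continuity. Every point of the affine subspace $x^*+\ker C_{r(1)}$ is then a root. Let $S$ be the union of the curve and this subspace. It is unbounded, and it is connected because $x^*$ lies in the closure of the curve.

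Lemma 2.1 and (A.4) now give $\gamma\{z:m(z)\le c_k(\infty)\}\ge1-\alpha$. Since $c_k(\infty)\le c_k(\hat D(z))$, part (i) follows.

**Part (ii).** Fix $D\ge0$ and $\varepsilon>0$. Let $\xi,\xi_1,\xi_2$ be independent $N(0,I_k)$ vectors, and set

$$\hat\pi_E=-\frac{De_1}{u-l}+\varepsilon\xi_1,\qquad \hat\pi_F=\pi_F+\xi_2,\qquad \hat\pi_Y=b\hat\pi_F+l\hat\pi_E+\xi .$$

The covariance matrix of $\hat\pi$ is positive definite, and the null holds with $r_0=l$. As $\varepsilon\to0$,

$$T(r)\to\xi+\frac{r-l}{u-l}De_1\qquad\text{and}\qquad C(t,r)\to I_k,$$

uniformly in $t$ and $r$. Hence $m\to\operatorname{dist}(-\xi,[0,D]e_1)$ and $\hat D\to D$ almost surely. For continuous $\tilde c$, Fatou's lemma gives

$$\liminf_{\varepsilon\to0}\Pr\big(m>\tilde c(\hat D)\big)\ge1-\tau_k(\tilde c(D),D).$$

The right side equals $\alpha$ if $\tilde c=c_k$, and it exceeds $\alpha$ if $\tilde c(D)<c_k(D)$. ∎

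### A.3 Proposition 4.2

At $b=b_n$, write $g(r)=L_r\hat\pi$, where $L_r$ is continuous in $r$ and has full row rank. Let

$$Q_r=(L_r\Omega_nL_r')^{-1/2}L_r\Omega_n^{1/2},\qquad \Gamma_n=\Omega_n^{-1/2}\hat\Omega_n\Omega_n^{-1/2},$$

so that $Q_rQ_r'=I_k$. By the Skorokhod representation theorem, we may assume that $\Omega_n^{-1/2}(\hat\pi-\pi_n)\to\zeta\sim N(0,I)$ and $\Gamma_n\to I$ almost surely.

The process $T^*(r)=Q_r(\Omega_n^{-1/2}\pi_n+\zeta)$ has covariance $C^*(t,r)=Q_tQ_r'$. It satisfies the conditions of Proposition 4.1(i) for every $n$. We mark its statistics with stars and leave the feasible statistics unstarred.

Premultiplying each $g(r)$ by a nonsingular matrix, and transforming the covariances accordingly, changes each $T(r)$ by an orthogonal matrix. It therefore leaves $m$, $M$, $V$ and $s$ unchanged. With $\Lambda_r=(Q_r\Gamma_nQ_r')^{-1/2}$, we may thus compute the feasible statistics from

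$$T(r)=\Lambda_rQ_r\Omega_n^{-1/2}\hat\pi,\qquad C(t,r)=\Lambda_tQ_t\Gamma_nQ_r'\Lambda_r .$$

Since $\Lambda_r\to I_k$ uniformly in $r$, there are random $\varepsilon_n\to0$ almost surely such that, for all $t,r\in R_n$,

$$\|T(r)-T^*(r)\|\le\varepsilon_n(1+\|T^*(r)\|),\qquad \|C(t,r)-C^*(t,r)\|+|s(t,r)-s^*(t,r)|\le\varepsilon_n. \tag{A.5}$$

Fix $\bar\alpha\in(\alpha,1/2)$ and let $\bar c_k$ be the critical function at level $\bar\alpha$. The difference $c_k-\bar c_k$ is positive and continuous on $[0,\infty]$, so it is bounded away from zero. By Proposition 4.1(i), the event $\mathcal E_n=\{m^*\le\bar c_k(\hat D^*)\}$ has probability at least $1-\bar\alpha$.

Fix a sample point at which $\varepsilon_n\to0$, and consider the values of $n$ for which $\mathcal E_n$ occurs. Along them $m^*$ is bounded, so $m-m^*\to0$ by (A.5). Every subsequence has a further subsequence of one of two types:

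- If $M^*$ is bounded, then (A.5) gives $\hat D-\hat D^*\to0$.
- If $M^*\to\infty$, then $M\to\infty$, and both $\hat D$ and $\hat D^*$ diverge because of the first term in (2).

In both cases $c_k(\hat D)-c_k(\hat D^*)\to0$. Hence, almost surely, $\mathcal E_n$ implies $m\le c_k(\hat D)$ for all large $n$. By dominated convergence, $\liminf_n\Pr(b_n\in CS)\ge1-\bar\alpha$. Now let $\bar\alpha\downarrow\alpha$. ∎

### A.4 Proposition 4.3

If $\eta\ge1$, the first claim is Proposition 4.1(i). If $\eta<1$, every $C_r$ is invertible, so Case 1 of Appendix A.2 applies. Applying Lemma 2.1 to $S-x$ for each $x\in S$ gives $c(S)\le c_k(D)$. The set $N_{c(S)}(S)$ has Gaussian measure at least $1-\alpha$ because $0\in S$. By Case 1, $m\le c_k(\hat D)$ on this set.

It remains to show that $m\le c^\sharp$ on the same set. From $T_z(r)=C_r(z-x(r))$ we get $\|z-x(r)\|\le M/(1-\eta)$. Therefore

$$\|T_z(r)-(z-x(r))\|\le\frac{\eta M}{1-\eta}=:\varepsilon .$$

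For each $r$, every point of $\hat K-T_z(r)$ is thus within $2\varepsilon$ of the set $x(r)-S$. By the symmetry of $\gamma$, it follows that $c(S)\le c(\hat K)+2\varepsilon=c^\sharp$. On $N_{c(S)}(S)$, inequality (A.4) then gives $m\le c(S)\le c^\sharp$.

For the second claim, $\Sigma(t,r)$ is a constant matrix $\Sigma$, so $\eta=0$. The set $\hat K$ is a translate of $K=\{-\Sigma^{-1/2}\pi_Er:r\in R\}$, and $\hat D=\operatorname{diam}K$. By Lemma 2.1, the critical value is $c(K)$. If $x\in K$ is the point corresponding to $r_0$, then $\Pr(m\le c)=\gamma(N_c(K-x))$. So $c(K)$ is the smallest constant valid for every $r_0$. ∎

### A.5 Proposition 5.1

Fix $\varepsilon>0$. Let $Z_i=\pm1$ with equal probability, and let $\nu_{i1},\nu_{i2},\nu_{i3}$ be standard normal, with all these variables independent. Define the data by

$$Y_i-lE_i=\nu_{i1},\qquad Y_i-uE_i=\varepsilon Z_i/\sqrt n+\varepsilon^2\nu_{i2},\qquad F_i=Z_i+\nu_{i3}.$$

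The model holds with $(b_0,r_0)=(0,l)$ and $\pi_F=1$. Assumption 2 holds with the usual covariance estimator.

The pair $\sqrt n(\hat b(l),\hat b(u))$ converges in distribution to independent variables $X_1\sim N(0,1)$ and $X_2\sim N(\varepsilon,\varepsilon^4)$. The two standard errors, multiplied by $\sqrt n$, converge in probability to $1$ and $\varepsilon^2$. The LMSS critical value is at most $c_1(0)$. The limiting probability that the lower endpoint exceeds $b_0=0$ is therefore at least

$$\Pr\big(X_1>X_2>c_1(0)\varepsilon^2\big).$$

This tends to $1/2$ as $\varepsilon\to0$. ∎

### A.6 Proposition 5.2

**Part (i).** Let $b(r)=b_0+\kappa(r_0-r)$ and $\tilde b(r)=a_n'(\hat\pi_Y-r\hat\pi_E)/(a_n'\hat\pi_F)$. Because $\pi_E=\kappa\pi_F$, the vector $\hat\pi_Y-b(r)\hat\pi_F-r\hat\pi_E$ is $O_p(n^{-1/2})$ uniformly on $R$. Both $\tilde b(r)-b(r)$ and $\hat b(r)-b(r)$ are linear in this vector, with weights that have the same limit. Hence $\tilde b(r)-\hat b(r)=o_p(n^{-1/2})$.

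The single-instrument statistic satisfies

$$|T(r)|=\frac{\sqrt n\,|\tilde b(r)-b|}{\hat\omega(b,r)},$$

where $\hat\omega(b,r)$ is the estimated standard deviation of $\sqrt n\,a_n'g(r)$ divided by $|a_n'\hat\pi_F|$. The function $\hat\omega$ converges uniformly on compact sets to a positive continuous function $\omega$, and $\hat\omega(b,r)\le O_p(1)(1+|b|)$ uniformly. The asymptotic standard error of $\hat b(r)$ is $\omega(b(r),r)/\sqrt n$.

Acceptance requires $m\le c_1(0)$, so $CS$ lies within $O_p(n^{-1/2})$ of the interval $\tilde b(R)$. Let $r_U$ be the endpoint of $R$ that maximizes $b(r)$, and let $\omega_U=\omega(b(r_U),r_U)$. The function $\tilde b$ is affine with slope tending to $-\kappa\ne0$. So $r_U$ also maximizes $\tilde b$ with probability tending to one.

Consider $b=\tilde b(r_U)+h/\sqrt n$, with $h\ge0$ in a bounded set. The minimum of $|T(r)|$ is attained within $O_p(n^{-1/2})$ of $r_U$. Hence, uniformly in $h$, we have $m=h/\omega_U+o_p(1)$. Evaluating $T$ at the other endpoint shows that $\hat D\ge M-m\to_p\infty$. Therefore

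$$\sup CS=\tilde b(r_U)+c_1(\infty)\,\omega_U/\sqrt n+o_p(n^{-1/2}).$$

The LMSS critical value also converges to $c_1(\infty)$, so their upper endpoint has the same expansion. The argument for the lower endpoint is symmetric.

**Part (ii).** If $b\in CS$, then $m\le c_k(0)$. So for some $r\in R$,

$$\|(b-b_0)\pi_F+(r-r_0)\pi_E\|\le O_p(n^{-1/2})(1+|b|),$$

where the $O_p$ term does not depend on $b$ or $r$. By linear independence, the left side is at least a positive constant times $|b-b_0|$. Hence $|b-b_0|=O_p(n^{-1/2})$ uniformly over $CS$. The limit of $\hat b_U-\hat b_L$ follows directly from the formula for $\hat b(r)$. ∎
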